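\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\oo}{\mathfrak o}
\newcommand{\orbit}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\sz}[1]{\|#1\|}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}

\title{A characterization of minimal lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

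\begin{document}

\begin{abstract}
Sommers conjectured that a local system on a nilpotent orbit is computed,
without higher cohomology, by its shortest lifts to the Jacobson--Morozov
parabolic. We prove this for all even orbits in all types, and show that no
other lift has this property. For orbits which are not even, we show that an
arbitrary shortest lift may fail, and we single out one which always has the
correct global sections.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simply connected simple complex algebraic group with Lie
algebra $\g$. We first recall how the functions on a nilpotent orbit are
obtained from its Dynkin element (see \cite{CM} for background).

Let $\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple, let $\orbit$ be the orbit of
$e$, and let $\g_i$ be the $i$-eigenspace of $\ad h$. Let $P=LU$ be the
parabolic subgroup with Lie algebra $\bigoplus_{i\ge0}\g_i$, where $L$ has Lie
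algebra $\g_0$, and let $\oo=\bigoplus_{i\ge2}\g_i$ be the Dynkin ideal. Then
$X=G\times_P\oo$ resolves the closure of $\orbit$. Its structure sheaf has no
higher cohomology, and its global functions are those of $\orbit$. Together
with Bott's theorem, this gives McGovern's formula for $\C[\orbit]$ as a graded
$G$-module \cite{McG}.

To treat the covers of $\orbit$, one must replace functions by sections of the
local system attached to an irreducible representation $\pi$ of the
fundamental group of $\orbit$. Sommers \cite{So18} proved that $\pi$ can always
be lifted to a representation of $P$, and so to a vector bundle on $X$. There
are usually infinitely many lifts. He conjectured that the lifts whose highest
weight has minimal length give the correct sections and have no higher
cohomology \cite[Conjecture 4.2]{So18}.

Our main theorem proves the conjecture for every even orbit and every $\pi$,
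together with its converse. We also show that it fails for orbits which are
not even if all minimal lifts are allowed. For such orbits we construct a
preferred minimal lift which has the correct sections and no $H^1$. We do not
prove that its remaining cohomology vanishes.

For the principal orbit the result follows from the work of Graham \cite{Gr}
and Broer \cite{Br93}. Local systems in type $A$ were studied from the
viewpoint of the Lusztig--Vogan bijection by Achar and Sommers \cite{AS}. The
closest recent work is that of Graham, Larson and San Miguel Malaney
\cite{GLS}. They prove a vanishing theorem for orbit covers, conjecture a
generalization, and relate it to the conjecture of Sommers. A difficulty is
that minimal lifts need not be dominant, or even close to dominant. Vanishing
theorems for dominant weights, such as Kato's in type $A$ \cite{Ka}, therefore
do not suffice.

Our main theorem resembles the theorem of Gunnells and Sommers \cite{GS} that half
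a Dynkin element is the shortest point of its region. Their proof, which adapts
\cite[Lemma 5.7]{BV}, obtains an inequality of lengths from a single
finite-dimensional representation, whose highest weight is one of the vectors
being compared. We use a similar test to show that a certain
geometrically defined lift is a shortest one. The case of equality takes more
work. We show that equality forces the conjecture to hold in codimension two,
and that codimension two is enough.

The paper is organized as follows. Section 2 contains the definitions and the
statements. Section 3 proves the main theorem, apart from the construction of
the preferred lifts, which occupies Section 4. The last section deals with
orbits which are not even.

\section{Main Theorem}

Choose a maximal torus of $L$ and a system of positive roots which are
non-negative on $h$. Let $W$ be the Weyl group and $(\ ,\ )$ a $W$-invariant
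inner product, with norm $\sz{\cdot}$. Let $\rho$ and $\rho_L$ be the half sums
of the positive roots of $G$ and $L$. We write $[M:E]$ for the multiplicity of
an irreducible $G$-module $E$ in $M$. Recall that $e$ is \emph{even} if
$\g_i=0$ for odd $i$. In that case $\oo$ is the Lie algebra $\uu$ of $U$, and
$X=T^*(G/P)$.

The centralizer $G^e$ equals $L^e\ltimes U^e$, and the fundamental group of
$\orbit$ is $A=G^e/(G^e)^\circ=L^e/(L^e)^\circ$. For an irreducible
representation $\pi$ of $A$, put
$$R(\pi)=\{\phi\colon G\to\pi \text{ regular}\mid
\phi(gk)=k^{-1}\phi(g)\text{ for }k\in G^e\}.$$
This $G$-module is graded: $\phi$ has degree $d$ if
$\phi(g\,t^h)=t^{2d}\phi(g)$.

A \emph{lift} of $\pi$ is an irreducible $P$-module $V$ whose restriction to
$G^e$ is $\pi$. Thus $U$ acts trivially, and $V$ has a highest weight $\lambda$
as an $L$-module. The lift is \emph{minimal} if $\sz\lambda$ is as small as
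possible among the lifts of $\pi$. Let $\V=G\times_P(\oo\times V)$ be the
associated bundle on $X$, so that
$$H^i(X,\V)=\bigoplus_{m\ge0}H^i(G/P,S^m\oo^*\otimes V).$$
Restriction to the open orbit $\orbit\subset X$ is an injection
$\res\colon H^0(X,\V)\to R(\pi)$. It sends the $m$-th summand into degree
$m-\lambda(h)/2$.

\begin{defn}
A lift $V$ is \textbf{exact} if $\res$ is bijective and $H^i(X,\V)=0$ for all
$i>0$.
\end{defn}

In this language, the conjecture of Sommers says that every minimal lift is
exact (\cite[Conjecture 4.2]{So18}; compare \cite[Section 8]{GLS}). The main
result of the paper is

\begin{thm}\label{main}
Let $e$ be even and let $\pi$ be any irreducible representation of $A$. A lift
of $\pi$ is exact if and only if it is minimal.
\end{thm}

Let $\tilde\orbit=G/(G^e)^\circ$, and let $p\colon\tilde X\to X$ be the
normalization of $X$ in $\tilde\orbit$. The sheaf
$(p_*\mathcal O_{\tilde X}\otimes\pi)^A$ extends the bundle
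$G\times_{G^e}\pi$ from $\orbit$ to $X$. We call a lift $V$ \textbf{canonical}
if this extension is $\V$.

\begin{thm}\label{general}
For arbitrary $e$, every $\pi$ has a canonical lift. It is minimal, its map
$\res$ is bijective, and it satisfies $H^1(X,\V)=0$.

On the other hand, for the orbit $(4,1,1)$ of $\mathfrak{sp}_6$ there is a
minimal lift for which $\res$ is not surjective, and another which has non-zero
higher cohomology.
\end{thm}

\section{Proof}

The theorem rests on three propositions, which hold for any proper parabolic
subgroup $P=LU$. In this section, therefore, $X=G\times_P\uu$, of dimension
$2n$, and $e$ is a point of the dense $P$-orbit in $\uu$. The definitions of
Section 2, apart from the grading, make sense with $P^e$ in place of $G^e$.

We use the following facts.
\begin{itemize}
\item The variety $\Spec\C[\tilde\orbit]$ is Gorenstein with rational
singularities, and so is $Y=\Spec\C[X]$ \cite[Section 6]{Br98}. In particular
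$R(\pi)$, being a summand of $\C[\tilde\orbit]$, is a maximal Cohen--Macaulay
$\C[Y]$-module.
\item The map $X\to\overline\orbit$ is semismall \cite{BM}: over an orbit of
codimension $2c$ its fibers have dimension at most $c$. Hence
$H^i(X,\V)$ vanishes at the points of such an orbit when $i>c$.
\item Since $X$ has trivial canonical bundle, Grothendieck duality gives
$$R\Hom_{\C[Y]}(R\Gamma(X,\V),\C[Y])\cong R\Gamma(X,\V^*).$$
\end{itemize}

We begin with two lemmas. The first uses the deformation of $X$ to $G/L$, as in
\cite{BK}.

\begin{lem}\label{deform}
Let $V$ be a finite-dimensional $L$-module, regarded as a $P$-module.
\begin{enumerate}
\item For each irreducible $G$-module $E$,
$$\sum_i(-1)^i[H^i(X,\V):E]=\dim\Hom_L(E,V)\le[H^0(X,\V):E].$$
\item Let $c\ge1$. If the localizations of $H^{c-1}(X,\V)$ and $H^{c+1}(X,\V)$
at a prime of $\C[\g]$ vanish, then so does that of $H^c(X,\V)$.
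\end{enumerate}
\end{lem}

\begin{proof}
Choose a semisimple $z\in\g$ with centralizer $L$. Let
$\mathcal X=G\times_P(\uu+\C z)$, and let $s$ be the coefficient of $z$. Then
$\mathcal X$ is proper over $\g\times\C$, the divisor $s=0$ is $X$, and its
complement is the affine variety $G/L\times\C^*$.

Let $\HH^i$ be the cohomology of the bundle on $\mathcal X$ defined by $V$.
These are finitely generated $\C[\g][s]$-modules. Multiplication by $s$ is
injective on $\HH^0$ and nilpotent on $\HH^i$ for $i>0$. We have exact
sequences
$$0\to\HH^i/s\HH^i\to H^i(X,\V)\to\ker(s\mid\HH^{i+1})\to0.$$

The invariant polynomials of $\g$ pull back to polynomials in $s$. So each
$\Hom_G(E,\HH^i)$ is finitely generated over $\C[s]$. It is torsion for $i>0$,
and free of rank $\dim\Hom_L(E,V)$ for $i=0$. This gives (1).

In (2), after localizing, the hypotheses give $\HH^{c+1}/s\HH^{c+1}=0$ and
$\ker(s\mid\HH^c)=0$. As $s$ is nilpotent on both modules, both are zero. Hence
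$H^c(X,\V)$ localizes to zero.
\end{proof}

\begin{lem}\label{codim}
Let $V$ be a lift. If the cokernel of $\res$ and the module $H^1(X,\V)$ have
supports of dimension at most $2n-4$, then $V$ is exact.
\end{lem}

\begin{proof}
The union of the orbits of codimension at least $4$ in $\overline\orbit$ has a
preimage of codimension at least $2$ in $X$. Every element of $R(\pi)$ is a
regular section of $\V$ outside this preimage, and therefore on all of $X$. So
$\res$ is bijective.

Suppose that some higher cohomology is non-zero. Let $\orbit'$ be a maximal
orbit in the support of $\bigoplus_{i>0}H^i(X,\V)$, and let $2c$ be its
codimension. The hypothesis and semismallness give $c\ge2$. Localize at the
generic point of $\orbit'$. Then $\C[Y]$ becomes a semilocal Gorenstein ring
$S$ of dimension $2c$, and the modules $H^i=H^i(X,\V)$ with $i>0$ have finite
length.

Apply $R\Hom_S(-,S)$ to the triangle
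$$R(\pi)\to R\Gamma(X,\V)\to\tau_{>0}R\Gamma(X,\V).$$
The dual of $R(\pi)$ lies in degree zero, because $R(\pi)$ is maximal
Cohen--Macaulay. We obtain
$$\operatorname{Ext}^{2c}_S(H^i,S)\cong H^{2c-i}(X,\V^*)
\qquad\text{for }0<i<c.$$
The right side vanishes since $2c-i>c$. Therefore $H^i=0$ for $0<i<c$, and in
particular $H^{c-1}=0$. Also $H^i=0$ for $i>c$. By Lemma \ref{deform}(2),
$H^c=0$ as well. This contradicts the choice of $\orbit'$.
\end{proof}

The reduction to the middle degree in this proof is in the spirit of the
perverse coherent sheaves of \cite{Be}.

\begin{prop}\label{canonical}
A canonical lift is exact.
\end{prop}

\begin{proof}
The variety $\tilde X$ is normal, and it is proper and birational over
$\Spec\C[\tilde\orbit]$. So $\C[\tilde X]=\C[\tilde\orbit]$. If $\hat X$ is a
resolution of $\tilde X$, the Leray spectral sequence embeds
$H^1(\tilde X,\mathcal O)$ in $H^1(\hat X,\mathcal O)$. The latter is zero
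because $\Spec\C[\tilde\orbit]$ has rational singularities. Taking isotypic
parts, we see that $\res$ is bijective and $H^1(X,\V)=0$. Now apply Lemma
\ref{codim}.
\end{proof}

The next proposition is the analogue of the length inequality in \cite{GS}.

\begin{prop}\label{length}
Let $V_0$ be an exact lift of $\pi$ and $V$ any lift, with highest weights
$\lambda_0$ and $\lambda$. Then $\lambda_0$ lies in the convex hull of
$W\lambda$. In particular $\sz{\lambda_0}\le\sz\lambda$, with equality only if
$\lambda_0\in W\lambda$. Equality holds if $V$ is exact.
\end{prop}

\begin{proof}
Let $E$ be the irreducible $G$-module with extremal weight $\lambda$. If
$\alpha$ is a positive root of $L$, then $\sz{\lambda+\alpha}>\sz\lambda$, so
$\lambda+\alpha$ is not a weight of $E$. Thus $V$ occurs in the restriction of
$E$ to $L$. By Lemma \ref{deform}(1), applied to $V$ and to $V_0$,
$$1\le\dim\Hom_L(E,V)\le[H^0(X,\V):E]\le[R(\pi):E]=\dim\Hom_L(E,V_0).$$
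Hence $\lambda_0$ is a weight of $E$, and so lies in the convex hull of
$W\lambda$. If $V$ is exact too, exchange the roles of $V$ and $V_0$.
\end{proof}

Let $c(V)=\sz\lambda^2+2(\lambda,\rho_L)$ be the eigenvalue of the Casimir
element of $L$ on $V$.

\begin{prop}\label{equality}
Let $V_0$ be an exact lift of $\pi$ and $V$ any lift. If $c(V)=c(V_0)$, then
$V$ is exact.
\end{prop}

\begin{proof}
For a $G$-module $M$ with finite multiplicities and $t>0$, put
$$\Theta_M(t)=\sum_E[M:E]\,\dim E\;e^{-tc(E)},$$
where $c(E)$ is the eigenvalue of the Casimir element of $G$. We need two
estimates as $t\to0$.

First, let $M$ be a non-zero finitely generated equivariant $\C[\g]$-module,
whose support lies in the nilpotent cone $\mathcal N$ and has dimension $2d$.
We claim that $\Theta_M(t)$ is bounded above and below by positive multiples of
$t^{-d}$ (compare \cite{Vo}).

We may assume that $M$ is a $\C[\mathcal N]$-module. Let $M_0$ be a
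finite-dimensional $G$-submodule which generates it, and put
$M_k=\C[\mathcal N]_{\le k}M_0$. Then $\dim M_k$ grows like $k^{2d}$, and the
highest weights in $M_k$ have length $O(k)$. Conversely, a module of highest
weight $\nu$ occurs in $\C[\mathcal N]$ only in degrees at most the height of
$\nu$ \cite{Ko}. So the isotypic components of $M$ with $c(E)\le r^2$ lie in
$M_k$ for some $k=O(r)$. Their total dimension therefore grows like $r^{2d}$,
which proves the claim.

Second, let $I(V)$ be the $G$-module with $[I(V):E]=\dim\Hom_L(E,V)$. If $K$ is
a compact form of $G$ adapted to $L$, then $I(V)$ consists of the $K$-finite
sections of the homogeneous bundle with fiber $V$ on $K/(K\cap L)$. This is a
compact manifold of real dimension $2n$. The Casimir element of $G$ acts as
$\nabla^*\nabla+c(V)$, where $\nabla$ is the canonical connection. The first
two heat coefficients of $\nabla^*\nabla$ depend only on the metric and on the
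rank of the bundle \cite[Chapter 4]{Gi}. Hence
$$\Theta_{I(V)}(t)=e^{-tc(V)}\dim V\cdot t^{-n}\bigl(a+bt+O(t^2)\bigr),$$
with $a$ and $b$ independent of $V$.

Now $R(\pi)\cong I(V_0)$, since $V_0$ is exact. Let $Q$ be the cokernel of
$\res$ for $V$, and write $H^i=H^i(X,\V)$. By Lemma \ref{deform}(1),
$$\Theta_{I(V_0)}-\Theta_{I(V)}
=\Theta_Q+\Theta_{H^1}-\sum_{i\ge2}(-1)^i\Theta_{H^i}.$$
The left side is $O(t^{2-n})$, because $V$ and $V_0$ have the same dimension and
the same Casimir eigenvalue. The last sum is $O(t^{2-n})$ by semismallness and
the first estimate. So the non-negative functions $\Theta_Q$ and $\Theta_{H^1}$
are $O(t^{2-n})$. Hence $Q$ and $H^1$ have supports of dimension at most
$2n-4$, and Lemma \ref{codim} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $e=0$ is trivial, so let $e\ne0$ be even. By Proposition \ref{exist}
below, $\pi$ has a canonical lift $V_0$, and $(\lambda,\rho_L)$ is the same for
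all lifts of $\pi$. By Propositions \ref{canonical} and \ref{length}, $V_0$ is
exact and minimal, and every exact lift is minimal. If $V$ is minimal, then
$\sz\lambda=\sz{\lambda_0}$, so $c(V)=c(V_0)$. Thus $V$ is exact by Proposition
\ref{equality}.
\end{proof}

For line bundles nothing from the next section is needed, and $P$ may be any
parabolic subgroup. Indeed, if $\dim\pi=1$, then
$(p_*\mathcal O_{\tilde X}\otimes\pi)^A$ is reflexive of rank one. It is
therefore an equivariant line bundle on $T^*(G/P)$, and comes from a character
of $P$. Moreover $(\lambda,\rho_L)=0$ for every character. So a character of
$P$ which is trivial on $(P^e)^\circ$ is exact precisely when it is shortest
among the characters with the same restriction to $P^e$.

Define $\mathcal P_q$ by
$\sum_\mu\mathcal P_q(\mu)e^\mu=\prod_\alpha(1-qe^\alpha)^{-1}$, the product
being over the roots of $\uu$. Bott's theorem now gives the following.

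\begin{cor}
Let $e$ be even, let $V$ be a minimal lift of $\pi$, and let $\lambda^*$ be the
highest weight of $V^*$. If $E_\nu$ has highest weight $\nu$, then
$$\sum_d[R(\pi)^d:E_\nu^*]\,q^d=q^{-\lambda(h)/2}\sum_{w\in W}(-1)^{\ell(w)}
\mathcal P_q\bigl(w(\nu+\rho)-(\lambda^*+\rho)\bigr).$$
The highest weights of any two minimal lifts of $\pi$ are conjugate under $W$.
\end{cor}

\section{Canonical lifts}

We return to the notation of Section 2. The existence of a canonical lift is a
question about the action of $L$ on $\g_2$. Recall that this action has
finitely many orbits, that $\g_2^\circ=L\cdot e$ is open, and that
$P\cdot e=\g_2^\circ+\bigoplus_{i\ge3}\g_i$.

Let $\mathcal A$ be the integral closure of $\C[\g_2]$ in the function field of
$L/(L^e)^\circ$, and put $M_\pi=(\mathcal A\otimes\pi)^A$. This is a reflexive
$L$-equivariant $\C[\g_2]$-module, and
$$\tilde X=G\times_P(\Spec\mathcal A\times_{\g_2}\oo).$$
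So a lift $V$ is canonical exactly when the map sending
$\psi\in\C[\g_2]\otimes V$ to the function $l\mapsto l^{-1}\psi(l\cdot e)$ is
an isomorphism onto $M_\pi$.

\begin{lem}\label{free}
If $M_\pi$ is free, then $\pi$ has a canonical lift. This is always so when
$\dim\pi=1$.
\end{lem}

\begin{proof}
The element $h$ grades $M_\pi$. Choose an $L$-stable space $V$ of minimal
generators. Then $\C[\g_2]\otimes V\cong M_\pi$, and the fiber at $e$ shows
that $V$ restricts to $\pi$. A reflexive module of rank one over a polynomial
ring is free.
\end{proof}

Let $D$ be an irreducible divisor in $\g_2\setminus\g_2^\circ$, with equation
$f_D$. We call a rational cocharacter $\tau$ of $L$ \emph{transversal} to $D$
if $x(t)=\tau(t)\cdot e$ is polynomial in $t$, the point $x(0)$ lies in the
dense $L$-orbit of $D$, and $f_D(x(t))$ has a simple zero at $t=0$.

\begin{lem}\label{exponents}
Suppose that a transversal $\tau_D$ is given for every $D$. A lift $V$ is
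canonical if and only if all weights of all the $\tau_D$ on $V$ lie in
$(-1,0]$. Twisting $V$ by the character of $f_D$ does not change $\pi$. It adds
$1$ to the weights of $\tau_D$, and does not change those of $\tau_{D'}$ for
$D'\neq D$.
\end{lem}

\begin{proof}
Two reflexive modules may be compared in codimension one. The map
$(l,t)\mapsto l\cdot x(t)$ is smooth at $(1,0)$, and integral closure commutes
with smooth base change. So along $D$ we may compare them on the curve $x(t)$.
If $v\in V$ has weight $r$, then $\psi=t^kv$ corresponds to $t^{k-r}v$, which
is integral when $k\ge r$. For integers $k$, this is equivalent to $k\ge0$
exactly when $-1<r\le0$. The remaining assertions follow from $f_D(e)\ne0$ and
the definition of transversality.
\end{proof}

\begin{prop}\label{exist}
Let $e$ be even. Then every $\pi$ has a canonical lift, and the number
$(\lambda,\rho_L)$ is the same for all lifts of $\pi$.
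\end{prop}

\begin{proof}
By Lemma \ref{free} we may assume that $\dim\pi>1$. According to
\cite[Chapters 6 and 8]{CM}, the even orbits with non-abelian $A$ are:
\begin{enumerate}
\item the orbits of $\mathrm{Spin}_N$ with $k\ge3$ parts, all odd and distinct;
\item $G_2(a_1)$; $D_4(a_1)$ in $E_6$, $E_7$ and $E_8$; $E_7(a_5)$ in $E_7$;
and $E_8(b_5)$, $E_8(a_6)$, $E_8(b_6)$;
\item $F_4(a_3)$ and $E_8(a_7)$.
\end{enumerate}
In (2) we have $A=S_3$, except that $A=S_3\times\Z/2$ for $E_7(a_5)$. In (3) we
have $A=S_4$ and $A=S_5$ respectively.

\smallskip
\emph{Case \textup{(1)}.}
Let $U_i\subset\C^N$ be the $(-2i)$-eigenspace of $h$, of dimension $m_i$. The
$m_i$ decrease from $m_0=k$ to $0$ in steps of at most one. The group $L$ is
the preimage of $SO(U_0)\times\prod_{i\ge1}GL(U_i)$, and $\g_2$ consists of the
sequences of maps $x_i\colon U_i\to U_{i-1}$. Such a sequence lies in
$\g_2^\circ$ when the $x_i$ are injective and the images of the $U_i$ in $U_0$
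are non-degenerate. There is an orthogonal basis $b_1,\dots,b_k$ of $U_0$ such
that $e$ identifies $U_i$ with $\langle b_1,\dots,b_{m_i}\rangle$. The group
$A=L^e$, of order $2^k$, is the preimage of the diagonal sign matrices in
$SO(U_0)$, which act on each $U_i$ through this identification.

Let $S^\pm$ be the half-spin modules of $\mathrm{Spin}(U_0)$, with $S^+=S^-$
the spin module if $k$ is odd. For $a_i\in\frac12+\Z$, put
$$V^\pm=S^\pm\otimes\prod_{i\ge1}(\det U_i)^{a_i}.$$
These $L$-modules are irreducible under $A$. When $k$ is even they are
non-isomorphic as $A$-modules, since an element over $-1\in SO(U_0)$ acts on
them by opposite scalars. As $A$ has $2^{k-1}$ characters, a count of dimensions
shows that for any fixed $(a_i)$ the $V^\pm$ give all $\pi$ with $\dim\pi>1$.

A non-square map fails to be injective in codimension at least two. So there
are two kinds of divisors.

The first kind is $\det x_i=0$, where $m_i=m_{i-1}=m$. Let $\tau(t)$ multiply
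$b_m$ by $t^{-1}$ in each $U_{i'}$ with $i'\ge i$ and $m_{i'}=m$, and fix the
other basis vectors. Then $x_i(t)$ sends $b_m$ to $tb_m$, and nothing else
changes. A general point of the divisor is $L$-conjugate to $x(0)$, so $\tau$
is transversal. It has a single weight on $V^\pm$, the same for both signs.

The second kind is the divisor $D_j$, for $1\le j<k$, on which the
$j$-dimensional member of the flag in $U_0$ is degenerate. Write $b_j=u+u'$,
with $u,u'$ isotropic vectors spanning $\langle b_j,b_{j+1}\rangle$. On the
$U_i$ with $m_i>j$, let $\tau_j(t)$ multiply $u$ by $t^{-1/2}$ and $u'$ by
$t^{1/2}$. On the $U_i$ with $m_i=j$, let it multiply $b_j$ by $t^{-1/2}$. Let
it fix the other basis vectors. The effect is to replace $b_j$ by $u+tu'$ in
the $j$-dimensional member of the flag, so $\tau_j$ is transversal. Its weights
on $V^+$ and on $V^-$ are $r_j\pm\frac14$, for one number $r_j$.

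If $m_i=j$, twisting by $\det U_i$ changes $r_j$ by $-\frac12$ and leaves the
other $r_{j'}$ alone. Using these twists and those of Lemma \ref{exponents}, we
can choose $(a_i)$ so that all weights lie in $(-1,0]$. Then both $V^+$ and
$V^-$ are canonical.

Finally, let $V$ be any lift of $\pi$, written as a tensor product over the
factors of $L$. For $i\ge1$ the group $A$ acts diagonally on $U_i$, so it
preserves the weight spaces of the $SL(U_i)$-factor of $V$. By irreducibility
that factor is trivial. The $\mathrm{Spin}(U_0)$-factor does not descend to
$SO(U_0)$, since $\dim\pi>1$, and it has the dimension of $S^\pm$. So it is
$S^+$ or $S^-$, and $(\lambda,\rho_L)$ does not depend on $V$.

\smallskip
\emph{Case \textup{(2)}.}
Here $\dim\pi=2$. Any lift is a twist of the standard module of a factor $SL_2$
of $L$. In $G_2$ there is one such factor, and in type $E$ all roots have the
same length. So $(\lambda,\rho_L)$ is constant.

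To prove that $M_\pi$ is free, we use the cubic algebra of a binary cubic form
\cite[Section 4]{GGS}. Let $\Phi=aX^3+bX^2Y+cXY^2+dY^3$ be an $L$-covariant on
$\g_2$ which is irreducible over $\C(\g_2)$, and let $\xi$ be a root of
$\Phi(X,1)$. The elements $1$, $a\xi$, $a\xi^2+b\xi$ are a basis of a
$\C[\g_2]$-algebra with discriminant $\disc\Phi$. This algebra is integrally
closed provided that along each divisor one of the following holds:
\begin{itemize}
\item[(i)] $\disc\Phi$ vanishes to order at most one;
\item[(ii)] $\Phi$ is an Eisenstein form after a change of variables. This is
the case when $\Phi$ reduces to a non-zero cube and $\disc\Phi$ vanishes to
order at most two.
\end{itemize}
The roots of $\Phi$ form a connected $L$-equivariant triple cover of
$\g_2^\circ$. So $A$ acts transitively on three points, necessarily through
$S_3$. Let $\pi_0$ be the resulting two-dimensional representation. If the
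algebra is integrally closed, it equals $\C[\g_2]\oplus M_{\pi_0}$, and
$M_{\pi_0}$ is free. It remains to find $\Phi$.

For $G_2(a_1)$, the space $\g_2$ consists of binary cubics, and we take the
tautological form. In the other cases, except $E_8(b_6)$, the space $\g_2$ has
a summand $\C^2\otimes J$. Here $J=\Lambda^2\C^6$ for $D_4(a_1)$ in $E_7$, $J$
is the $27$-dimensional module of $E_6$ for $D_4(a_1)$ in $E_8$, and $J$ is the
space of $3\times3$ matrices otherwise. Let $N$ be the cubic invariant of $J$,
and put $\Phi=N(XB_1+YB_2)$ for $(B_1,B_2)\in\C^2\otimes J$. This form is
irreducible because $N$ is.

The center of $L$ acts on $\C^2\otimes J$ by a single character, and $L$ has an
open orbit there. So every relative invariant on this summand is a power of one
irreducible polynomial. Each $J$ contains the $3\times3$ matrices, with $N$
restricting to the determinant. Companion matrices then show that $\disc\Phi$
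has a simple zero. Hence $\disc\Phi$ is irreducible and (i) holds.

For $E_7(a_5)$ we must also treat $\pi_0\otimes\chi$, with $\chi$ a character
of $A$. Replacing $\chi$ by $\chi\det\pi_0$ if necessary, we may assume that
$\chi$ is unramified along $\disc\Phi=0$. Since $\pi_0$ is unramified along all
other divisors, $M_{\pi_0\otimes\chi}=M_{\pi_0}\otimes M_\chi$ is free.

For $E_8(b_6)$, up to characters of $L$,
$$\g_2=(\C^2\otimes\C^3\otimes\C^4)\oplus(\C^4)^*.$$
View a point as a pencil $B(u)$ of $4\times3$ matrices, $u\in\C^2$, together
with a covector $\eta$. The maximal minors of $B(u)$ define a linear map
$m\colon S^3\C^2\to(\C^4)^*$. Put $\Phi=\adj(m)\,\eta\in S^3\C^2$. Where
$\det m\ne0$, the map $\eta\mapsto\Phi$ is a linear isomorphism. So $\Phi$ is
irreducible and (i) holds there.

Now consider the curve of pencils
$$B(x,y)=\begin{pmatrix}x&0&0\\ y&x&0\\ 0&y&tx\\ 0&0&y\end{pmatrix}.$$
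Up to non-zero constants, $m=\operatorname{diag}(t,1,1,1)$ and the coefficients
of $\Phi$ are $(\eta_0,t\eta_1,t\eta_2,t\eta_3)$. As before it follows that
$\det m$ is irreducible. It also follows that $\disc\Phi$ vanishes to order at
most two along $\det m=0$. The pencils having a member $B(u)$ of rank at most
two form a hypersurface, on which $m(u^3)=0$. So this hypersurface is
$\det m=0$. At its general point $m$ has corank one, and $\Phi$ is a non-zero
multiple of $u^3$. Thus (ii) holds.

\smallskip
\emph{Case \textup{(3)}.}
The derived group of $L$ is $SL_2\times SL_3$ or $SL_4\times SL_5$, and its
center has dimension one. So there is a single divisor $D$.

There is a long root $\theta$ with $e=e'+e_\theta$ and $h=h'+\theta^\vee$, where
$e'$ is of type $C_3(a_1)$ or $E_7(a_5)$ in the centralizer of the root
subgroup $SL_2$ of $\theta$ \cite{So98}. Let $\tau=\theta^\vee/2$, so that
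$x(t)=e'+te_\theta$. The relative invariant
$\Delta(x)=\det(\ad x\colon\g_0\to\g_2)$ vanishes exactly off $\g_2^\circ$. Its
character is the sum of the roots of $\g_2$, which is proportional to
$(h,\cdot)$. So its order of vanishing on the curve is
$$\dim\g_2\cdot\sz{\theta^\vee}^2/\sz h^2.$$
This equals $1$, since $\dim\g_2$ and the Dynkin index
$\sz h^2/\sz{\theta^\vee}^2$ are both $12$ for $F_4(a_3)$ and both $40$ for
$E_8(a_7)$ \cite{Dy}. Hence $L\cdot e'$ has codimension one and $\tau$ is
transversal.

Every $\pi$ has a lift $V$, by the main theorem of \cite{So18}. For dimension
reasons, $V$ is a twist of the standard module of a simple factor, of its dual,
of $\Lambda^2\C^4$, or of $S^2\C^2$. The last possibility does not occur. Indeed,
for $F_4(a_3)$ the space $\g_2$ consists of pencils of conics, and $A$ acts on
$\mathbf P(\C^2)$ through $S_3$, by permuting the three singular members. But
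$S_3$ has no irreducible projective representation of dimension three. So
$\dim\pi$ determines $(\lambda,\rho_L)$.

The weights of $\tau$ on $V$ lie in $\frac12\Z$. Each root $\alpha$ of $L$
satisfies $|\alpha(\theta^\vee)|\le1$, because $\theta$ is long and
$\alpha\ne\pm\theta$. So if $\dim\pi\neq6$, any two of these weights differ by
at most $\frac12$. Since $\pi$ is self-dual, we may replace $V$ by $V^*$ if
necessary, and then twist so that the weights lie in $\{-\frac12,0\}$. This
lift is canonical by Lemma \ref{exponents}.

Finally let $\dim\pi=6$, so that $\pi$ is the exterior square of the reflection
representation of $S_5$. The monodromy $\tau(e^{2\pi i})$ around $D$ has order at
most two. Its conjugates generate $S_5$, because $\g_2$ is simply connected. So
it is a transposition. The weights of $\tau$ on the canonical lift $V_4$ of the
reflection representation are therefore $0,0,0,-\frac12$. Then the weights on
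$\Lambda^2V_4$ are $0$ and $-\frac12$, and $\Lambda^2V_4$ is canonical.
\end{proof}

\section{Orbits which are not even}

Now let $e$ be arbitrary. We prove Theorem \ref{general}.

The subalgebra $\bigoplus_i\g_{2i}$ is the Lie algebra of a connected reductive
subgroup $G'$ containing $L$, and $e$ is even in it. The lifts of $\pi$, their
lengths, and the module $M_\pi$ depend only on the action of $L$ on $\g_2$ and
on the inner product. So they may be computed in $G'$.

Cover $G'$ by the product of a torus and simply connected simple groups $G_j$.
The kernel of the covering centralizes $e$. So the lifts of $\pi$ correspond to
the lifts of its pullback, which is an outer tensor product of representations
$\pi_j$ attached to the $G_j$. These lifts are the outer tensor products of
lifts of the $\pi_j$, and $\sz\lambda^2$ is additive. Also $M_\pi$ is the outer
tensor product of the $M_{\pi_j}$. Propositions \ref{exist}, \ref{canonical}
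and \ref{length}, applied to the $G_j$, show that $\pi$ has a canonical lift and
that it is minimal.

The proof of Proposition \ref{canonical}, up to its last sentence, uses only
that $X$ is a resolution. So $\res$ is bijective and $H^1(X,\V)=0$ for the
canonical lift. The rest of Theorem \ref{general} is contained in the following
example.

\begin{exam}
Let $G=Sp_6$, acting on $\C^6$ with basis $b_{\pm i}$ of weights $\pm\ep_i$. Let
$e$ have Jordan type $(4,1,1)$, so that $h=(3,1,0)$ and
$L=GL_1\times GL_1\times SL_2$. The roots of $\g_2$ are $\ep_1-\ep_2$ and
$2\ep_2$. Let $f_1$ and $f_2$ be the corresponding coordinates on $\oo$. As an
$L$-module, $\g_1=\C_{\ep_2}\otimes\C^2$.

Here $A=\Z/2$. The lifts of its sign character $\pi$ are the characters
$a\ep_1+b\ep_2$ with $a+b$ odd. The minimal ones are $\pm\ep_1$ and $\pm\ep_2$,
and the canonical one is $-\ep_2$.

Define $\phi\colon\oo\to\Lambda^3\C^6$ by
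$$\phi(x)=b_1\wedge b_2\wedge x(b_{-1}).$$
Every $x\in\oo$ maps the basis vectors other than $b_{-1}$ into
$\langle b_1,b_2\rangle$. It follows that
$\phi(p\cdot x)=\ep_2(p)^{-1}p\cdot\phi(x)$ for $p\in P$. So the matrix
coefficients of $\phi$ are sections for the lift $-\ep_2$. If $x$ is a root
vector for $\ep_1+\ep_3$, then $f_1(x)=0$ and $\phi(x)$ is a non-zero multiple
of $b_1\wedge b_2\wedge b_3$. This is a highest weight vector of the
$14$-dimensional summand $E$ of $\Lambda^3\C^6$.

The matrix coefficients of $\phi/f_1$ are sections over $\orbit$ for the lift
$-\ep_1$, and some of them have a pole along $f_1=0$. So $\res$ is not
surjective for this minimal lift.

Next take the minimal lift $V=\C_{\ep_1}$. The map $f_1f_2\phi$ shows that $E$
occurs in $H^0(X,\V)$. The Koszul resolution of $X$ in $G\times_P\uu$, together
with Lemma \ref{deform}(1), gives
$$\sum_i(-1)^i[H^i(X,\V):E]
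=\sum_j(-1)^j\dim\Hom_L(E,V\otimes\Lambda^j\g_1^*).$$
The weights of $E$ are $\pm\ep_1\pm\ep_2\pm\ep_3$ and the $\pm\ep_i$, each with
multiplicity one. So $E$ contains $\C_{\ep_1}$ once, contains
$\C_{\ep_1-\ep_2}\otimes\C^2$ once, and does not contain $\C_{\ep_1-2\ep_2}$.
The right side is $1-1+0=0$. Hence $H^i(X,\V)\ne0$ for some odd $i$.
\end{exam}

Thus, outside the even case, length alone does not select an exact lift. The
results above suggest the following replacement, which we have not proved.

\begin{conj}
For every nilpotent element $e$ and every $\pi$, the canonical lift is exact.
\end{conj}

By Theorems \ref{main} and \ref{general}, what remains is the vanishing of
$H^i(X,\V)$ for $i\ge2$ when $e$ is not even. This holds whenever
$\Spec\mathcal A$ has rational singularities, since $\tilde X$ then has them as
well. In particular it holds when $\g_2\setminus\g_2^\circ$ is a divisor with
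normal crossings, as in the example.

\end{document}
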